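\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Snowflake embeddings in the plane via thin foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact, uniformly perfect snowflakes fit in the plane. For $0<\alpha<1$, the space $(X,d^\alpha)$ is bi-Lipschitz equivalent to a planar set if and only if $X$ embeds quasisymmetrically in the plane and has Assouad dimension less than $2\alpha$. Any given quasisymmetric embedding can be turned into a bi-Lipschitz embedding of the snowflake by a quasiconformal homeomorphism of the plane. This homeomorphism is built by contracting and stretching along foliations whose leaves meet the set sparsely. Examples include all planar Loewner carpets of dimension less than two.
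\end{abstract}

\maketitle

\section{Introduction}

The von Koch curve has a parameterization $f\colon[0,1]\to\R^2$ for which $|f(x)-f(y)|$ is comparable to $|x-y|^\alpha$, where $\alpha=\log 3/\log 4$. Varying the angle in its construction produces every exponent $\alpha\in(1/2,1)$, and no exponent $\alpha\le 1/2$ can occur. Thus a comparison of dimensions decides whether a snowflaked interval fits in the plane. Moreover, such parameterizations extend to quasiconformal homeomorphisms of the plane; see Tukia \cite{Tukia}.

Assouad's theorem \cite{Assouad} generalizes this example: if $(X,d)$ has finite Assouad dimension $\dim_A X$ and $0<\alpha<1$, then the \emph{snowflake} $(X,d^\alpha)$ admits a bi-Lipschitz embedding in some $\R^N$. The theorem does not say which $N$ are possible. The general bounds \cite{Assouad}, \cite{NN}, \cite{DS} are far from the dimension of the snowflake. As far as we know, the problem of describing the snowflakes that lie in a \emph{given} Euclidean space has been solved only for special families of spaces.

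Our main result solves this problem in the plane for compact, uniformly perfect spaces. This class contains all nondegenerate continua and all compact Ahlfors regular spaces of positive dimension. The terminology is recalled in Section~\ref{setting}.

\begin{theorem}\label{main}
Let $(X,d)$ be a compact, uniformly perfect metric space and let $0<\alpha<1$. Then $(X,d^\alpha)$ admits a bi-Lipschitz embedding in $\R^2$ if and only if $X$ admits a quasisymmetric embedding in $\R^2$ and $\dim_A X<2\alpha$.
\end{theorem}

Sharp criteria of this kind were known for the interval \cite{Assouad}, for ultrametric spaces \cite{LM}, and for metric quasicircles, where Herron and Meyer \cite{HM}, building on work of Rohde \cite{Rohde}, also treat $\alpha=1$. David and Toro \cite{DT} embed snowflakes of Euclidean space in codimension one when $\alpha$ is close to one. The closest work on highly connected spaces is that of Cheeger and Eriksson-Bique \cite{CE}. They construct particular Loewner carpets together with snowflake embeddings in the sphere. Theorem~\ref{main} provides such embeddings for every planar Loewner carpet of dimension less than two, in the whole possible range of exponents; see Corollary~\ref{Loewner}.

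We prove a stronger, ambient statement. Let $E\subseteq\R^2$ be compact and uniformly perfect, and write $e(x,y)=|x-y|$. A metric $d$ on $E$ is \emph{admissible} if the identity map $(E,e)\to(E,d)$ is quasisymmetric. For a homeomorphism $f$ of the plane, put $e_f(x,y)=|f(x)-f(y)|$.

\begin{theorem}\label{ambient}
Let $d$ be an admissible metric on $E$, let $0<\alpha<1$, and suppose that $\dim_A(E,d)<2\alpha$. Then there are a quasiconformal homeomorphism $f$ of $\R^2$ and a constant $C\geq1$ such that
$$C^{-1}d(x,y)^\alpha\le|f(x)-f(y)|\le C\,d(x,y)^\alpha\qquad\text{for all }x,y\in E.$$
\end{theorem}

The main difficulty is the lack of room. Proofs of Assouad's theorem keep different scales and locations apart by giving them different coordinates. Here there are only two coordinates, and $d^\alpha$ may require contraction at some locations and scales and expansion at others. We separate these two tasks by means of the following relation.

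\begin{definition}
Let $d_1,d_2$ be positive symmetric functions on the pairs of distinct points of $E$. We write $d_1\prec d_2$ if there is a constant $C$ such that
$$\frac{d_1(x,y)}{d_1(x,z)}\le C\,\frac{d_2(x,y)}{d_2(x,z)}\qquad\text{whenever }0<|x-y|\le|x-z|.$$
\end{definition}

\begin{theorem}\label{expansion}
Let $d$ be an admissible metric on $E$ with $\dim_A(E,d)<2$. If $e^\kappa\prec d$ for some $0<\kappa<1$, then there is a quasiconformal homeomorphism $f$ of $\R^2$ such that $e_f$ is comparable to $d$ on $E$.
\end{theorem}

\begin{theorem}\label{contraction}
Let $d$ be an admissible metric on $E$ with $\dim_A(E,d)<2$. For each $0<\beta<1$ there is a quasiconformal homeomorphism $f$ of $\R^2$ such that $e_f\prec d^\beta$.
\end{theorem}

Our starting point is the work of Balogh, Tyson and Wildrick \cite{BTW}. They measure a foliation by the number of small balls needed to cover its leaves, and show that this count controls how a Sobolev mapping can stretch the leaves. Their extremal mappings are sums of bump functions attached to separated nets, with independent random coefficients. We combine these two ideas to construct homeomorphisms. A random sum of their type moves $E$ so that \emph{every} leaf of a smooth foliation meets it with a small covering number. A second sum of bumps then stretches along the leaves by a prescribed factor. For Theorem~\ref{contraction} we obtain the foliation from a conductivity equation and shorten its leaves by solving a Beltrami equation.

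Several other ingredients have precedents. Raising a directional derivative on a set that is thin along a family of curves is an idea from the work of Alberti, Cs\"ornyei and Preiss \cite{ACP}. The Lov\'asz local lemma was applied to Assouad's theorem in \cite{NN}. For the link between conductivities and planar homeomorphisms, see \cite{AN} and \cite{AIM}. Quasiconformal contractions were constructed for sets of dimension less than one by Kovalev \cite{Kovalev}, and for gaskets by Tyson and Wu \cite{TW}.

The paper is organized as follows. Section~\ref{setting} fixes notation and collects elementary facts. Section~\ref{conductivity} contains a stability estimate for conductivity equations. We prove Theorem~\ref{expansion} in Section~\ref{expansion section}, and Theorems~\ref{contraction}, \ref{ambient} and \ref{main} in Section~\ref{contraction section}. Section~\ref{examples} gives applications and shows that the hypotheses are sharp. Section~\ref{questions} lists some open questions.

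\section{The metric setting}\label{setting}

We identify $\R^2$ with $\C$. Open discs are denoted by $B(z,r)$, and $\nbhd(E,r)=\{z:\dist(z,E)<r\}$. Matrices carry the operator norm, and $J_f$ is the Jacobian of $f$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on the fixed data, and $A\simeq B$ if also $B\lesssim A$. Subscripts indicate further dependence.

A metric space $X$ with more than one point is \emph{uniformly perfect} if there is $C\ge1$ such that for all $x\in X$ and $0<r\le\diam X$ some $y$ satisfies $r/C\le d(x,y)\le r$. The \emph{Assouad dimension} of $X$ is the infimum of those $p$ such that, for $0<t\le1$, every bounded $S\subseteq X$ is covered by $\lesssim t^{-p}$ sets of diameter at most $t\diam S$. A planar set $E$ has $\dim_AE<2$ if and only if it is \emph{porous}, meaning that every disc contains a disc of comparable radius that misses $E$ \cite{Luukkainen}.

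An embedding $f$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y)\le t\,d(x,z)$ implies $d(f(x),f(y))\le\eta(t)\,d(f(x),f(z))$. Quasisymmetric maps preserve uniform perfectness, and on uniformly perfect spaces one can take $\eta(t)=C\max\{t^\theta,t^{1/\theta}\}$ \cite[Chapter 11]{Heinonen}.

From now on $E\subseteq\C$ is compact and uniformly perfect, and we rescale so that $\diam E=1$. If $d$ is admissible, then $e^{1/\theta}\prec d\prec e^\theta$ for some $\theta\in(0,1]$. Let $\Delta(x,r)$ be the $d$-diameter of $E\cap\overline{B}(x,r)$. Then $d(x,y)\simeq\Delta(x,|x-y|)$, and for $x,y\in E$,
\begin{equation}\label{gauge}
t^{1/\theta}\lesssim\frac{\Delta(y,tr)}{\Delta(x,r)}\lesssim t^\theta\qquad\text{if }|x-y|\le r\le1,\quad 0<t\le1.
\end{equation}
For products of powers of admissible metrics, the relation $\prec$ does not change if the triples are ordered by another admissible metric in place of $e$. Indeed, when the two orders disagree, all the ratios involved are comparable to one.

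\begin{lemma}\label{sums}
Let $d,d_1,d_2$ be admissible metrics on $E$.
\begin{itemize}
\item[(i)] If $d_1\prec d_2$, then $\dim_A(E,d_1)\le\dim_A(E,d_2)$.
\item[(ii)] If $\dim_A(E,d)<q$, then there is $\gamma>0$ such that for $x\in E$, $0<r,t\le1$, and every $tr$-separated set $Y\subseteq E\cap B(x,5r)$,
$$\sum_{y\in Y}\Delta(y,tr)^q\lesssim t^\gamma\Delta(x,r)^q.$$
\item[(iii)] If $\dim_A(E,d)<2$, then $\dim_AE<2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S\subseteq E$ be compact, with $d_i$-diameter $R_i$, and let $x,y\in S$ satisfy $d_2(x,y)\le tR_2$. A point $z\in S$ farthest from $x$ has $d_2(x,z)\gtrsim R_2$, so $d_1(x,y)\lesssim tR_1$. Thus coverings of $S$ for $d_2$ are also coverings for $d_1$ with comparable relative size.

(ii) Fix $p$ with $\dim_A(E,d)<p<q$. Distinct $y,y'\in Y$ satisfy $d(y,y')\gtrsim\Delta(y,tr)$. Hence the number of $y\in Y$ with $\Delta(y,tr)\ge s\Delta(x,r)$ is $\lesssim s^{-p}$. By \eqref{gauge}, only $s\lesssim t^\theta$ occur. Sum over dyadic $s$.

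(iii) Choose $q\in(1,2)$ with $\dim_A(E,d)<q$. Suppose that a square of side $r$ carries an $n\times n$ grid, each point of which lies within $r/(10n)$ of a point $y_{k,l}\in E$. Put $x=y_{1,1}$. The triangle inequality along the $l$th row gives $\Delta(x,r)\lesssim\sum_k\Delta(y_{k,l},r/n)$. Applying H\"older's inequality to each row, summing over the rows and using (ii), we find that $n^{2-q}\lesssim1$. So $n$ is bounded, and $E$ is porous.
\end{proof}

\begin{lemma}\label{lines}
If $E$ is bi-Lipschitz equivalent to $(X,d^\alpha)$ for a metric $d$ and some $\alpha<1$, then there is $c_0\in(0,1)$ such that every segment of length $r$ contains a point at distance at least $c_0r$ from $E$. In particular, $\dim_AE<2$.
\end{lemma}

\begin{proof}
If the segment lies in $\nbhd(E,r/n)$, choose $x_0,\dots,x_n\in E$ within $r/n$ of equally spaced points on it. For $n\ge4$, the triangle inequality for $d$ gives
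$$r^{1/\alpha}\lesssim|x_0-x_n|^{1/\alpha}\lesssim\sum_i|x_i-x_{i+1}|^{1/\alpha}\lesssim n(r/n)^{1/\alpha}.$$
This bounds $n$.
\end{proof}

We use the following facts from \cite{AIM}. The $K$-quasiconformal homeomorphisms of $\C$ are uniformly quasisymmetric, and those fixing two given points form a compact family. They preserve null sets and obey the chain rule and the change of variables formula. Every measurable $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of such a map.

We also need two classical estimates. Suppose that a continuous $\phi\in W^{1,2}_{\rm loc}(\C)$ equals $1$ on a continuum $K_1\ni\zeta$ and $0$ on an unbounded closed connected set $K_0$. Teichm\"uller's ring estimate \cite[Chapter III]{Ahlfors} gives
\begin{equation}\label{Teich}
\int_\C|\nabla\phi|^2\ge\frac{2\pi}{\log\bigl(16+32\dist(\zeta,K_0)/\diam K_1\bigr)}.
\end{equation}
Next, let $\Psi$ be a homeomorphism of $\C$, and let $G\in W^{1,2}(B(\zeta,1))$ be continuous with $|G-\Psi|\le\ep$. Then
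\begin{equation}\label{CL}
\diam\Psi(B(\zeta,t))\lesssim\|DG\|_{L^2(B(\zeta,1))}\,(\log1/t)^{-1/2}+\ep,\qquad0<t<1.
\end{equation}
Indeed, by the Courant--Lebesgue lemma the first term bounds the oscillation of $G$ on some circle about $\zeta$ of radius in $(t,1)$, and $\Psi$ maps a disc and its boundary to sets of equal diameter.

\section{Conductivities and a stability estimate}\label{conductivity}

Let $\sigma$ be a positive measurable function. We call a quasiconformal homeomorphism $F=u+iv$ of $\C$ \emph{$\sigma$-conformal} if
$$\partial_2v=\sigma\,\partial_1u,\qquad\partial_1v=-\sigma\,\partial_2u\qquad\text{a.e.}$$
Then $J_F=\sigma|\nabla u|^2$, and for a constant $\lambda>0$ the map $u+iv/\lambda$ is $(\sigma/\lambda)$-conformal.

Suppose that $\sigma\geq1$ is bounded and equals $1$ outside a fixed disc. The equation reads $F_{\bar z}=\mu\overline{F_z}$ with $\mu=(1-\sigma)/(1+\sigma)$. Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms. For $q>2$ close to $2$, the equation $\phi=\mu(1+\overline{\mathcal S\phi})$ is solved by contraction in $L^q$. The map $F=z+\mathcal C\phi$ is then the principal solution of a Beltrami equation whose coefficient has modulus $|\mu|$, so it is quasiconformal \cite[Chapter 5]{AIM}. We call $F$ the \emph{principal} $\sigma$-conformal map. The construction shows that $F$ varies continuously, in the topology of locally uniform convergence, when $\sigma$ varies continuously in the supremum norm.

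Let $F$ be $\sigma$-conformal, and suppose that $\sigma\ge1/2$ on an open set $U$. On $U$ we have $|DF^{-1}\circ F|^2J_F=\max\{\sigma,1/\sigma\}\le4\sigma$. Hence every Lipschitz map $h$ satisfies
\begin{equation}\label{transfer}
\int_{F(U)}|D(h\circ F^{-1})|^2\le4\int_U\sigma|Dh|^2.
\end{equation}

The next lemma says that $F$ is close to a similarity whenever some approximation of the identity is nearly constant where $\sigma$ is large. No upper bound on $\sigma$ is involved.

\begin{lemma}\label{stability}
For each $\ep_0>0$ there is $A\ge10$ with the following property. Let $F$ be $\sigma$-conformal with $F(0)=0$. Let $H\colon\C\to\C$ be smooth, and suppose that on $B(0,A)$ we have $\sigma\ge1/2$ and $|H-\id|\le1/A$, and that
\begin{equation}\label{defect}
\int_{B(0,A)}|\sigma-1||DH|^2+|DH-I|^2\le1/A.
\end{equation}
Then there is $\lambda\in\C\setminus\{0\}$ such that $|F^{-1}(\lambda\zeta)-\zeta|\le\ep_0$ for $|\zeta|\le10$.
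\end{lemma}

\begin{proof}
Suppose that there are counterexamples $F,\sigma,H$ along a sequence $A\to\infty$. Multiplying $F$ by a positive constant, we may assume that $\max_{|\zeta|\le1}|F^{-1}(\zeta)|=1$. Let $\mathcal E$ denote the integrand in \eqref{defect}, so that $\sigma|DH|^2\le2+2\mathcal E$.

Fix $R\ge8$ and let $A>R$. Put $h=\min\{1,\log^+(|H|/2)/\log(R/4)\}$ on $B(0,R)$, and $h=1$ elsewhere. This function is Lipschitz and vanishes on the unit disc. Where $|H|>2$ we have $1<|z|\le2|H|$, so $\int\sigma|\nabla h|^2\lesssim1/\log R$. By \eqref{transfer} and \eqref{Teich}, applied to $1-h\circ F^{-1}$, the set $F(B(0,R))$ contains a disc $B(0,T(R))$, where $T(R)\to\infty$ as $R\to\infty$. Thus the maps $F^{-1}$ are locally uniformly bounded.

By \eqref{transfer}, the maps $G=H\circ F^{-1}$ are bounded in $W^{1,2}_{\rm loc}$, and $G-F^{-1}\to0$ locally uniformly. By \eqref{CL}, along a subsequence both $F^{-1}$ and $G$ converge locally uniformly to a continuous map $\Psi$.

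We have $|F_{\bar z}|^2/J_F=(\sigma-1)^2/(4\sigma)$ and $|F_z|^2/J_F=(\sigma+1)^2/(4\sigma)$. The chain rule therefore gives
$$\int_{F(B(0,A))}|\bar\partial G|^2\lesssim\int_{B(0,A)}|\sigma-1||DH|^2+\sigma|H_{\bar z}|^2\lesssim\int_{B(0,A)}\mathcal E\to0.$$
So $\Psi$ is entire. It fixes $0$ and is nonconstant by our normalization. As a locally uniform limit of homeomorphisms, it is injective by the argument principle. Hence $\Psi(\zeta)=\zeta/\lambda$ for some $\lambda\neq0$, a contradiction.
\end{proof}

\section{Expansion along thin foliations}\label{expansion section}

In this section we prove Theorem~\ref{expansion}. Fix $p\in(1,2)$ with $\dim_AE<p$, and set
$$c=\frac{2-p}{6},\qquad a=\frac c8.$$
We first realize small expansions. It is essential that the permitted exponent $a$ depends on $p$ alone, since this allows the result to be iterated.

\begin{proposition}\label{small step}
Let $d'$ be a positive symmetric function on the pairs of distinct points of $E$, and suppose that $e^{1-a_1}\prec d'\prec e^{1-a}$ for some $0<a_1\le a$. Then there is a quasiconformal homeomorphism $f$ of $\C$ with $e_f\simeq d'$ on $E$.
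\end{proposition}

Fix an integer $M\ge10$ such that
\begin{equation}\label{M}
a_1(M-7)>4\qquad\text{and}\qquad c(M-8)/2>2aM+6.
\end{equation}
Let $L$ be a large number, put $s_k=L^{-k}$, and let $Y_k$ be a maximal $s_k$-separated subset of $E$. Until further notice, implicit constants may depend on $E$, $d'$, $p$ and $M$, but not on $L$ or on the scale.

The following lemma uses the random series of \cite[Theorem 1.2]{BTW}, together with two probabilistic tools. McDiarmid's inequality \cite{McDiarmid} states that if $S$ is a function of $N$ independent variables, each of which can alter $S$ by at most $b$, then $\mathbb P(S>\mathbb ES+t)\le\exp(-2t^2/(Nb^2))$. The Lov\'asz local lemma \cite[Chapter 5]{AS} concerns finitely many events, each of probability at most $q$ and each independent of the family of all but at most $N$ of the others. It states that if $3q(N+1)\le1$, then with positive probability none of them occurs.

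\begin{lemma}\label{random}
If $L$ is large enough, then for each $n\ge0$, with $m=n+M-7$, there is a smooth map $\Phi\colon\C\to\C$ such that
\begin{itemize}
\item[(i)] $|D\Phi-I|\le1/2$, $|D^2\Phi|\lesssim1/s_m$, $|\Phi-\id|\le s_{n+1}$, and $\Phi=\id$ off $\nbhd(E,s_{n+1})$;
\item[(ii)] for $n+2\le k\le m$, every rectangle with sides $5s_{k-1}$ and $20s_k$ contains at most $L^{1-c}$ of the points $\Phi(y)$, $y\in Y_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t_k=L^{1/2}s_k$, and let $Z_k$ be a maximal $t_k$-separated subset of $E$. For $z\in Z_k$ choose a smooth bump $\phi_{k,z}$ that equals $1$ on $B(z,t_k)$, is supported in $B(z,2t_k)$, and satisfies $|D^i\phi_{k,z}|\lesssim t_k^{-i}$ for $i\le2$. Let the vectors $\xi_{k,z}$ be independent and uniform in the unit disc, and put
$$\Phi=\id+\sum_{k=n+2}^m\Xi_k,\qquad\Xi_k=\kappa t_k\sum_{z\in Z_k}\phi_{k,z}\,\xi_{k,z}.$$
Here $\kappa\simeq1$ is so small that $|D\Xi_k|\le1/(2M)$. For large $L$, every outcome satisfies (i).

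Each rectangle in (ii) lies in the $20s_k$-neighborhood $R$ of a segment of length at most $6s_{k-1}$ with endpoints in $s_k\mathbb Z^2$. Fix such an $R$, let $S$ be the number of $y\in Y_k$ with $\Phi(y)\in R$, and condition on the variables of all levels other than $k$.

The map $\Phi-\Xi_k$ is now fixed and $2$-bi-Lipschitz, and $|\Xi_k|\lesssim t_k$. So the points that can be counted lie in $\lesssim L^{1/2}$ of the discs $B(z,t_k)$, and $S$ depends on $\lesssim L^{1/2}$ variables. Each of these discs contains $\lesssim L^{p/2}$ points of $Y_k$. Each such point is sent into $R$ with probability $\lesssim s_k/t_k=L^{-1/2}$, as one sees by varying $\xi_{k,z}$ alone. Hence $\mathbb ES\lesssim L^{p/2}$.

For every outcome the points $\Phi(y)$ are $s_k/2$-separated, so a disc of radius $\simeq t_k$ contains $\lesssim L^{1/2}$ of those that lie in $R$. Thus one variable alters $S$ by $\lesssim L^{1/2}$. Since $1-c>\max\{p/2,4/5\}$, McDiarmid's inequality with $t=L^{4/5}$ gives
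$$\mathbb P(S>L^{1-c})\le\exp(-L^{1/10}/C).$$
The same bound holds without conditioning.

Only finitely many of these events are nonempty. The event for $R$ is determined by variables whose centers lie within $2s_{n+1}$ of $R$, so it shares variables with $\lesssim L^{4M}$ other events. For large $L$ the local lemma applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small step}]
For $x\in E$ and $0<r\le1$, choose $y\in E$ with $|x-y|\simeq r$ and set $\omega(x,r)=d'(x,y)/|x-y|$. The hypothesis, the symmetry of $d'$ and uniform perfectness give $\omega(x,1)\simeq1$ and
\begin{equation}\label{weight}
t^{-a_1}\lesssim\frac{\omega(y,tr)}{\omega(x,r)}\lesssim t^{-a}\qquad\text{if }|x-y|\lesssim r,\quad0<t\le1.
\end{equation}

We construct smooth orientation-preserving diffeomorphisms $f_j$ of $\C$, each equal to the identity outside a compact set. The two coordinates of $f_j$ will be called $g$ and $h$, in an order that alternates with $j$. With $n=jM$, we require the following for every $x\in E$:
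\begin{itemize}
\item[(a)] $L^{-2}\le|\nabla g(x)|/\omega(x,s_n)\le L^2$ and $L^{-aM-4}\le|\nabla h(x)|/\omega(x,s_n)\le L^3$;
\item[(b)] $J_{f_j}(x)\ge L^{-2}|\nabla g(x)||\nabla h(x)|$;
\item[(c)] $s_n|D^2g|\le L^{-5}|\nabla g(x)|$ and $s_n|D^2h|\le L^{-5}|\nabla h(x)|$ on $B(x,s_n)$.
\end{itemize}
For large $L$ we may take $f_0=\id$.

Suppose that $f_j$ is given. We shall raise the derivative of $h$ along the leaves of the foliation defined by $g$. Let $V$ be the unit vector field tangent to these leaves for which $Vh=J_{f_j}/|\nabla g|>0$. By (b) and (c), on $B(x,s_n)$ we have $|V-V(x)|\lesssim L^{-5}$ and $Vh\simeq Vh(x)$. Let $m$ and $\Phi$ be as in Lemma~\ref{random}.

\smallskip
\emph{Step 1: the bumps.}
For $n+2\le k\le m$ and $y\in Y_k$, put
$$\lambda_k(y)=\min\{L^{c(k-n-1)/2}\,Vh(y),\ \omega(y,s_k)\}.$$
By (a), (b) and \eqref{weight}, $Vh(y)\gtrsim L^{-2aM-6}\omega(y,s_m)$. Hence \eqref{M} gives $\lambda_m(y)=\omega(y,s_m)$ for large $L$. Also,
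\begin{equation}\label{growth}
\lambda_k(y)\lesssim L^{c/2}\lambda_{k-1}(\hat y)\qquad\text{if }k>n+2,\ \hat y\in Y_{k-1},\ |y-\hat y|\lesssim s_{k-1}.
\end{equation}

Choose a smooth $P$ supported in $[-6,L]$, with $P'\ge1$ on $[-5,5]$, $P'\ge-C/L$ everywhere, and $|P|+|P'|+|P''|\lesssim1$. Choose a smooth $Q\colon\R\to[0,1]$, supported in $[-6,6]$ and equal to $1$ on $[-5,5]$. Let $(\zeta_1,\zeta_2)$ be the coordinates of $(z-\Phi(y))/s_k$ in an orthonormal frame with first vector $V(y)$. Define
$$\psi_{k,y}(z)=\lambda_k(y)\,s_k\,P(\zeta_1)Q(\zeta_2),\qquad\tilde h=h+\sum_{k=n+2}^m\sum_{y\in Y_k}\psi_{k,y}.$$
The function $\psi_{k,y}$ is supported in a rectangle $R_{k,y}\subseteq B(\Phi(y),2s_{k-1})$, on which $|V-V(y)|\lesssim L^{-5}$. Writing $\chi_{k,y}$ for the indicator function of $B(\Phi(y),5s_k)$, we get
\begin{equation}\label{one bump}
V\psi_{k,y}\ge\lambda_k(y)\bigl(\chi_{k,y}-C/L\bigr)\qquad\text{on }R_{k,y}.
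\end{equation}
If $z\in R_{k,y}$, then $\Phi(y)$ lies in the rectangle with center $z$ and sides $5s_{k-1}$ and $20s_k$ whose long side is parallel to $V(z)$. By Lemma~\ref{random}(ii), each point lies in at most $L^{1-c}$ rectangles of level $k$.

\smallskip
\emph{Step 2: monotonicity along the leaves.}
Suppose that $z\in R_{k,y}$ with $k>n+2$. Choose $\hat y\in Y_{k-1}$ with $|y-\hat y|<s_{k-1}$. Then $\chi_{k-1,\hat y}(z)=1$. By \eqref{growth}, the negative terms of level $k$ in \eqref{one bump} have total size
$$\lesssim L^{1-c}\,L^{-1}\,L^{c/2}\lambda_{k-1}(\hat y)=L^{-c/2}\lambda_{k-1}(\hat y)$$
at $z$. For large $L$, this is at most half of the positive term of level $k-1$ given by $\hat y$. In the same way, the negative terms of level $n+2$ have total size $\lesssim L^{-c/2}Vh(z)$. Therefore
\begin{equation}\label{monotone}
V\tilde h\ge\tfrac12Vh+\tfrac12\sum_{y\in Y_m}\omega(y,s_m)\chi_{m,y}\qquad\text{on }\C.
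\end{equation}
Let $\tilde f$ be $f_j$ with the coordinate $h$ replaced by $\tilde h$. It has positive Jacobian and agrees with $f_j$ outside a compact set, so it is a diffeomorphism. Put $f_{j+1}=\tilde f\circ\Phi$. Its coordinates are labelled $g_*=\tilde h\circ\Phi$ and $h_*=g\circ\Phi$.

\smallskip
\emph{Step 3: the inductive conditions.}
Fix $x\in E$, and write $\omega=\omega(x,s_m)$. On $\Phi(B(x,s_m))$, inequality \eqref{monotone} gives $V\tilde h\gtrsim\omega$. On the same set, (a), \eqref{weight} and \eqref{M} give $|\nabla h|\lesssim L^{3-a_1(M-7)}\omega\le\omega$. Every bump whose support meets this set has $\lambda_k(y)\le\omega(y,s_k)\lesssim L^a\omega$, and at most $L^{1-c}$ bumps of each level overlap. Thus
$$\omega\lesssim V\tilde h\le|\nabla\tilde h|\lesssim L\omega,\qquad|D^2\tilde h|\lesssim L\omega/s_m\qquad\text{on }\Phi(B(x,s_m)).$$
Recall that $s_{n+M}=L^{-7}s_m$. Together with Lemma~\ref{random}(i) and \eqref{weight}, these estimates give
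\begin{gather*}
L^{-7a}\lesssim\frac{|\nabla g_*(x)|}{\omega(x,s_{n+M})}\lesssim L,\qquad L^{-aM-2}\lesssim\frac{|\nabla h_*(x)|}{\omega(x,s_{n+M})}\lesssim L^2,\\
J_{f_{j+1}}(x)\gtrsim L^{-1}|\nabla g_*(x)||\nabla h_*(x)|,\\
s_{n+M}|D^2g_*|\lesssim L^{-6}|\nabla g_*(x)|,\qquad s_{n+M}|D^2h_*|\lesssim L^{-7}|\nabla h_*(x)|\quad\text{on }B(x,s_{n+M}).
\end{gather*}
For large $L$, independently of $j$, these imply (a)--(c) for $f_{j+1}$.

\smallskip
\emph{Step 4: the limit.}
Fix such an $L$, and from now on allow constants to depend on it. We have $f_{j+1}=f_j$ off $\nbhd(E,s_{jM})$. By (a)--(c), \eqref{monotone} and the bounds on the bumps,
$$|Df_{j+1}|^2\simeq J_{f_{j+1}}\simeq\omega(x,s_{jM})^2\qquad\text{on }B(x,s_{jM}),\quad x\in E.$$
Hence the maps $f_j$ are uniformly quasiconformal. They stabilize on compact subsets of the dense set $\C\setminus E$, so they converge to a quasiconformal map $f$. If $0<\dist(z,E)=|z-x|<1$ with $x\in E$, then $J_f(z)\simeq\omega(x,|z-x|)^2$.

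By porosity, each disc $B(x,r)$ with $x\in E$ and $r\le1$ contains a disc $B'$ whose radius and distance to $E$ are comparable to $r$. By quasisymmetry,
$$\diam f(B(x,r))\simeq\Bigl(\int_{B'}J_f\Bigr)^{1/2}\simeq r\,\omega(x,r).$$
Taking $r=|x-y|$ gives $|f(x)-f(y)|\simeq d'(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}]
Choose $p\in(1,2)$ with $\dim_A(E,d)<p$, and $\theta\in(0,\kappa]$ with $d\prec e^\theta$. Choose an integer $N$ with $1/N\le\theta a$. For $0\le t\le1$ put $d_t=e^{1-t}d^t$. We show by induction that for $t=0,1/N,\dots,1$ there is a quasiconformal map $f_t$ with $e_{f_t}\simeq d_t$. For $t=0$ take the identity.

Suppose that $f_t$ is given. Since $d_t\prec d$, Lemma~\ref{sums}(i) shows that $\dim_Af_t(E)<p$. Consider a triple with $\tau=|x-y|/|x-z|\le1$, and write $[d]=d(x,y)/d(x,z)$. Then
$$\tau^{\kappa-1}\lesssim[d]/\tau\lesssim\tau^{-1},\qquad\tau\lesssim[d_t]\lesssim\tau^\theta,\qquad[d_{t+1/N}]=[d_t]\,([d]/\tau)^{1/N}.$$
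It follows that
$$d_t^{\,1-(1-\kappa)/N}\prec d_{t+1/N}\prec d_t^{\,1-a}.$$
So Proposition~\ref{small step} applies to the set $f_t(E)$ and the function $d_{t+1/N}$ transported to it. Composing the resulting map with $f_t$ completes the induction.
\end{proof}

\section{Contraction along the leaves of a potential}\label{contraction section}

We turn to Theorem~\ref{contraction}. Let $d$ be admissible, with $\dim_A(E,d)<2$. By Lemma~\ref{sums}(iii), $\dim_AE<2$. By Proposition~\ref{small step} with $d'=e^{1-a}$, some quasiconformal image of $E$ is a snowflake. Replacing $E$ by this image, we may assume that the conclusion of Lemma~\ref{lines} holds, with constant $c_0$. Fix $\gamma>0$ for which Lemma~\ref{sums}(ii) holds with $q=2$ for both $d$ and $e$.

The first lemma supplies approximations of the identity that are nearly constant along $E$.

\begin{lemma}\label{flatten}
For $0<4s'\le s\le1$ there is a smooth map $H\colon\C\to\C$ such that $|H-\id|\lesssim s$, $H=\id$ off $\nbhd(E,s)$, and
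\begin{equation}\label{flat}
|DH(z)|\lesssim\frac{s\,\Delta(x,\ell(z))}{\ell(z)\,\Delta(x,s)}\qquad\text{for }z\in\nbhd(E,s).
\end{equation}
Here $x\in E$ is nearest to $z$, and $\ell(z)=\max\{\dist(z,E),s'\}$. Moreover, for $s\le r\le1$ and $z\in\C$,
\begin{equation}\label{flat energy}
\int_{B(z,r)}|DH-I|^2\lesssim(s/r)^\gamma r^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be a maximal $s$-separated subset of $E$. For $z\in Z$ and $x\in E$, put
$$\psi_z(x)=\max\Bigl\{0,\ 1-\frac{\dist_d(x,E\cap B(z,s))}{\kappa\,\Delta(z,s)}\Bigr\}.$$
By quasisymmetry, we may choose $\kappa\simeq1$ so that $\psi_z$ vanishes outside $B(z,2s)$. The map $H_0=\sum_zz\psi_z/\sum_z\psi_z$ is defined on $E$. It satisfies $|H_0-\id|\le2s$, and
$$|H_0(x)-H_0(y)|\lesssim s\,d(x,y)/\Delta(x,s)\qquad\text{if }|x-y|\lesssim s.$$

Take a smooth partition of unity $\{\phi_i\}$ on $\C$, subordinate to discs $B(z_i,\ell(z_i)/10)$ of bounded overlap, with $|\nabla\phi_i|\lesssim1/\ell(z_i)$. Let $x_i\in E$ be nearest to $z_i$, and define
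$$H(z)=\sum_{\ell(z_i)<s/2}\phi_i(z)H_0(x_i)+\sum_{\ell(z_i)\ge s/2}\phi_i(z)\,z.$$
The first two assertions are immediate. If only the first sum contributes at $z$, then \eqref{flat} follows from the estimate for $H_0$, because the relevant $x_i$ lie within $C\ell(z)$ of $x$. Otherwise $\ell(z)\simeq s$ and $|DH(z)|\lesssim1$.

Let $x\in E$, and let $t\le1$ be dyadic. By \eqref{flat} and Lemma~\ref{sums}(ii), the part of $B(x,2s)$ where $\ell\simeq ts$ contributes $\lesssim t^\gamma s^2$ to $\int|DH|^2$. Hence $\int_{B(x,2s)}|DH|^2\lesssim s^2$. Since $B(z,r)\cap\nbhd(E,s)$ is covered by $\lesssim(r/s)^{2-\gamma}$ such discs, \eqref{flat energy} follows.
\end{proof}

We next construct a potential $u$ whose oscillation decays at every point of $E$ at least as fast as a power of $d$. Its level curves are the leaves of our foliation. Given $\delta\in(0,1)$, write
$$r_j=\delta^j,\qquad m_j(x)=\Delta(x,r_{j+1})/\Delta(x,r_j).$$

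\begin{proposition}\label{potential}
Let $0<\beta<1$. There are $\delta,c_1\in(0,1)$ and a nondecreasing function $\Omega$, with $\Omega(t)\to0$ as $t\to0$, such that the following holds for every $n$. There are a Lipschitz function $\sigma\ge1$, equal to $1$ outside a compact set, and a $\sigma$-conformal map $F=u+iv$. For each $x\in E$ there are positive numbers $\rho_j=\rho_j(x)$ and $\sigma_j=\sigma_j(x)$, $0\le j\le n$, with the properties below. Translate $F$ so that $F(x)=0$, and put
$$w=\frac1{\sigma\circ F^{-1}},\qquad\Lambda(v)=\int_0^vw(0,t)\,dt,\qquad\Pi_j=[-2\rho_j,2\rho_j]\times[-2\sigma_j\rho_j,2\sigma_j\rho_j].$$
Then
\begin{itemize}
\item[(i)] $F(B(x,r_j))\subseteq\Pi_j\subseteq F(B(x,3r_j))$;
\item[(ii)] $c_1\rho_j\le|\Lambda(\pm2\sigma_j\rho_j)|\le4\rho_j$;
\item[(iii)] $|w(u,v)-w(0,v)|\le\Omega(|u|/\rho_j)/\sigma_j$ on $\Pi_j$;
\item[(iv)] $c_1\rho_j\le\rho_{j+1}\le m_j(x)^\beta\rho_j$ for $j<n$.
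\end{itemize}
\end{proposition}

\begin{proof}
Let $A$ be given by Lemma~\ref{stability} for $\ep_0=c_0/10$. We shall choose small numbers $\eta$, $b$ and $\delta$, in this order and independently of $n$.

\smallskip
\emph{Step 1: a family of conductivities.}
Let $Y_j$ be a maximal $r_j$-separated subset of $E$. For $j<n$ and $x\in Y_j$, let $\nu_x$ be a probability vector on the finite set $C_j(x)=Y_{j+1}\cap B(x,2r_j)$. We denote the whole collection of these vectors, over all levels, by $\nu$. It remains arbitrary until Step 4.

Let $\chi_j\colon\C\to[0,1]$ be $1/r_{j+1}$-Lipschitz, equal to $1$ on $\nbhd(E,Ar_{j+1})$ and to $0$ off $\nbhd(E,2Ar_{j+1})$. Define
$$\tau_j(z)=1+\chi_j(z)\Bigl(1+b\sum_{x\in Y_j}\sum_{y\in C_j(x)}\frac{\nu_x(y)}{m_j(y)^2}\exp\bigl(-\eta|z-y|/r_{j+1}\bigr)\Bigr).$$
Then
\begin{equation}\label{tau}
\tau_j\ge2\quad\text{and}\quad|\nabla\log\tau_j|\le\eta/r_{j+1}\qquad\text{on }\nbhd(E,Ar_{j+1}).
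\end{equation}
Also $\tau_j+r_{j+1}|\nabla\tau_j|\le\Gamma$ everywhere, where $\Gamma$ depends on the parameters but not on $j$, $n$ or $\nu$.

Write $B_y=B(y,3Ar_{j+1})$ for $y\in Y_{j+1}$. We claim that for every $z\in\C$,
\begin{equation}\label{budget}
\sum_{y'\in Y_{j+1}\cap B(z,2r_j)}m_j(y')^2\sup_{B_{y'}}\tau_j\lesssim_{A,\eta}\delta^\gamma+b.
\end{equation}
The constant terms in $\tau_j$ contribute $\lesssim\delta^\gamma$, by Lemma~\ref{sums}(ii). By \eqref{gauge}, $m_j(y')/m_j(y)$ is bounded by a fixed power of $2+|y-y'|/r_{j+1}$. So each $x\in Y_j$ contributes $\lesssim_{A,\eta}b$, multiplied by a factor that decays exponentially in $|x-z|/r_j$. This proves \eqref{budget}.

Let $H_j$ be the map of Lemma~\ref{flatten} with $s=\eta r_j$ and $s'=r_{j+1}$. For $j\ge n$ put $\tau_j=1$ and $H_j=\id$. Set
$$\sigma_j=\prod_{i<j}\tau_i,\qquad\tau^{(j)}=\prod_{i\ge j}\tau_i,\qquad H^{(j)}=H_j\circ H_{j+1}\circ\cdots.$$
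Then $|H^{(j)}-\id|\lesssim\eta r_j$, and $H^{(j)}=\id$ off $\nbhd(E,r_j)$. We take $\eta$ so small that this displacement is at most $r_j/A$. Let $\sigma=\sigma_n$, and let $F$ be the principal $\sigma$-conformal map.

\smallskip
\emph{Step 2: $F$ is nearly affine at each scale.}
Given $\ep_1\in(0,1)$, we claim that if $\eta$, and then $b$ and $\delta$, are small enough, then for all $j$ and $z$,
\begin{equation}\label{energy}
\int_{B(z,r_j)}(\tau^{(j)}-1)|DH^{(j)}|^2+|DH^{(j)}-I|^2\le\ep_1r_j^2.
\end{equation}
This is trivial for $j\ge n$, and we use downward induction. Off $\nbhd(E,2Ar_{j+1})$ the integrand equals $|DH_j-I|^2$, which contributes $\lesssim\eta^\gamma r_j^2$ by \eqref{flat energy}.

The rest is covered by the discs $B_y$ with $y\in Y_{j+1}\cap B(z,2r_j)$. There the integrand is at most $2\tau^{(j)}|DH^{(j)}|^2+2$. By \eqref{flat} and the chain rule, on $B_y$ we have
$$|DH^{(j)}|\lesssim_{A,\eta}\delta^{-1}m_j(y)\,|DH^{(j+1)}|.$$
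The inductive hypothesis gives $\int_{B_y}\tau^{(j+1)}|DH^{(j+1)}|^2\lesssim_Ar_{j+1}^2$. So $B_y$ contributes
$$\lesssim_{A,\eta}r_j^2\Bigl(\delta^2+m_j(y)^2\sup_{B_y}\tau_j\Bigr).$$
There are $\lesssim\delta^{\gamma-2}$ such discs. By \eqref{budget}, their total contribution is $\lesssim_{A,\eta}(\delta^\gamma+b)r_j^2$. The claim follows.

Fix $x\in E$ and $j\le n$, and translate so that $F(x)=0$. The map $F_{x,j}=u+iv/\sigma_j(x)$ is $\hat\sigma$-conformal, where
$$\hat\sigma=\frac{\sigma_j}{\sigma_j(x)}\,\tau^{(j)}.$$
By \eqref{tau}, on $B(x,Ar_j)$ we have
\begin{equation}\label{slow}
|\nabla\log\sigma_j|\le2\eta/r_j,\qquad\text{and hence}\qquad\tfrac12\le e^{-2A\eta}\le\frac{\sigma_j}{\sigma_j(x)}\le e^{2A\eta}\le2.
\end{equation}
If $\ep_1$ and $\eta$ are small in terms of $A$, then \eqref{energy} and \eqref{slow} show that Lemma~\ref{stability} applies, after rescaling, with $H=H^{(j)}$. We obtain $\lambda\ne0$ such that
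\begin{equation}\label{affine}
|F_{x,j}^{-1}(\lambda\zeta)-(x+r_j\zeta)|\le\ep_0r_j\qquad\text{for }|\zeta|\le10.
\end{equation}
Put $\rho_j(x)=|\lambda|$. By \eqref{affine} and a degree argument, for $1/2\le t\le9$,
\begin{equation}\label{discs}
B(0,(t-\ep_0)\rho_j)\subseteq F_{x,j}(B(x,tr_j))\subseteq\overline B(0,(t+\ep_0)\rho_j).
\end{equation}
This gives (i). It also shows that
$$W_j(x):=\diam u(B(x,r_j))\simeq\rho_j(x),\qquad\text{and}\qquad\rho_j(x')\simeq\rho_j(x)\ \text{ if }|x-x'|\le r_j,$$
with absolute constants.

\smallskip
\emph{Step 3: the geometry of the leaves.}
By \eqref{slow}, $w\le2/\sigma_j(x)$ on $\Pi_j$. This gives the upper bound in (ii).

For the lower bound, fix a sign and let $\vartheta=\pm i|\lambda|/\lambda$. By Lemma~\ref{lines}, there is $t_0\in[0,1]$ with $\dist(x+t_0r_j\vartheta,E)\ge c_0r_j$. By \eqref{affine}, for $t_0\le t\le t_0+c_0/4$ the point $F^{-1}(0,\pm t\sigma_j(x)\rho_j)$ has distance at least $c_0r_j/2$ from $E$. We require $2A\delta\le c_0/2$. Then $\tau^{(j)}=1$ at these points, so $w\ge1/(2\sigma_j(x))$ there. Thus $|\Lambda(\pm2\sigma_j(x)\rho_j)|\ge c_0\rho_j/8$.

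For the remaining estimates of this step, rescale the source by $r_j$ about $x$, and replace $F$ by $\hat F=F_{x,j}/\rho_j$. For $l\ge0$, the map $H^{(j+l)}$ moves points by at most $\delta^l$. On $B(0,5)$ we have $\hat\sigma\le2\Gamma^l\tau^{(j+l)}$. Summing \eqref{energy} over discs of level $j+l$ gives
$$\int_{B(0,5)}\hat\sigma|DH^{(j+l)}|^2\lesssim\Gamma^l.$$
Apply \eqref{transfer} and \eqref{CL} to $H^{(j+l)}\circ\hat F^{-1}$. We find that $\hat F^{-1}$ has, on $[-2,2]^2$, the modulus of continuity
$$t\mapsto C\inf_{l\ge0}\bigl(\Gamma^{l/2}(\log1/t)^{-1/2}+\delta^l\bigr).$$
In particular, there is $t\in(0,1)$, depending only on the parameters, such that $F^{-1}(t\rho_j,0)\in B(x,r_{j+1})$ in the original coordinates. By (i) at level $j+1$, $\rho_{j+1}\ge t\rho_j/2$. This is the lower bound in (iv).

To prove (iii), it now suffices to show that $1/\hat\sigma$ has a uniform modulus of continuity on the rescaled disc $B(0,3)$. The factor $\sigma_j(x)/\sigma_j$ is bounded and Lipschitz. The product $(\tau_j\cdots\tau_{j+l-1})^{-1}$ has a Lipschitz constant depending only on $l$ and the parameters. Finally, this product differs from $1/\tau^{(j)}$ by at most $2^{-l}$. Indeed, at a point where $\tau_i\ne1$ for some $i\ge j+l$, each of its $l$ factors is at most $1/2$ by \eqref{tau}.

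\smallskip
\emph{Step 4: the choice of $\nu$.}
Let $j<n$ and $x\in Y_j$. The discs $B(y,r_{j+1}/2)$, $y\in C_j(x)$, are disjoint and lie in $B(x,3r_j)$. By \eqref{discs} and \eqref{slow}, the image of such a disc under $F_{x,j}$ has area
$$\gtrsim\rho_{j+1}(y)^2\,\sigma_{j+1}(y)/\sigma_j(x)\gtrsim\tau_j(y)W_{j+1}(y)^2.$$
The image of $B(x,3r_j)$ has area $\lesssim\rho_j(x)^2$. Since $\tau_j(y)\ge b\,\nu_x(y)/m_j(y)^2$, we conclude that for every $\nu$,
\begin{equation}\label{average}
\sum_{y\in C_j(x)}\nu_x(y)\Bigl(\frac{W_{j+1}(y)}{m_j(y)}\Bigr)^2\lesssim\frac{\rho_j(x)^2}{b},
\end{equation}
with an absolute constant.

The parameter $\nu$ ranges over a finite product of simplices, and each $W_{j+1}(y)$ depends continuously on it. To $\nu$ assign the set of all $\nu'$ such that each $\nu'_x$ is supported on the maximizers of $W_{j+1}/m_j$ over $C_j(x)$, where $W_{j+1}$ is computed from $\nu$. This correspondence has closed graph and nonempty convex values. By Kakutani's theorem \cite{Kakutani}, some $\nu$ belongs to its own image. For this $\nu$, the average in \eqref{average} is a maximum.

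Given any $x'\in E$, choose $x\in Y_j$ and $y\in Y_{j+1}$ within $r_j$ and $r_{j+1}$ of $x'$, respectively. Then $y\in C_j(x)$, and so
$$\rho_{j+1}(x')\le Cb^{-1/2}\,m_j(x')\,\rho_j(x'),$$
where $C$ does not depend on $\delta$. Since $m_j\lesssim\delta^\theta$, a sufficiently small $\delta$ gives the upper bound in (iv).
\end{proof}

The map $F$ may be arbitrarily far from conformal as $n$ grows. We now keep $u$ and shorten its level curves by a small constant factor $\ep$. By (iii), the resulting geometry is almost flat.

\begin{proof}[Proof of Theorem~\ref{contraction}]
Fix $\beta<1$ and $n$, and take $F=u+iv$ from Proposition~\ref{potential}. For $\ep\in(0,1)$, let $f_n$ be the $1/\ep$-quasiconformal map that fixes $0$ and $1$ and has Beltrami coefficient
$$\frac{1-\ep}{1+\ep}\,\frac{u_{\bar z}}{u_z}.$$
Almost everywhere, $df_n$ is a nonzero complex multiple of $du+i\ep\,dv/\sigma$. Thus, for a Lipschitz function $\phi$ on the $(u,v)$-plane, the Dirichlet integral of $\phi\circ F\circ f_n^{-1}$ equals
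$$\mathcal D(\phi)=\iint\Bigl(\ep w\,\phi_u^2+\frac{\phi_v^2}{\ep w}\Bigr)\,du\,dv.$$

Fix $x\in E$ and $0\le j<k\le n$, and translate so that $F(x)=0$. For $s>0$ let
$$R(s)=\{(u,v):|u|\le s,\ \ep|\Lambda(v)|\le s\}.$$

\smallskip
\emph{Claim.} One can choose $T\ge8$ and then $\ep$, independently of $n,x,j,k$, so that the following holds. If $4\rho_k<s/\ep\le c_1\rho_j$, then there is a Lipschitz function $\phi$, equal to $1$ on $R(s/T)$ and to $0$ off $R(s)$, with $\mathcal D(\phi)\le2\pi/(\beta\log T)$.

\smallskip
Let $i$ be the largest index in $[j,k]$ with $s/\ep\le c_1\rho_i$. Then $i<k$, so $s/\ep>c_1^2\rho_i$ by (iv). By (ii), $R(s)=[-s,s]\times I$ is contained in $\Pi_i$, and $s\le\ep\rho_i$. Put
$$\tilde w(v)=\min_{|u|\le s}w(u,v),\qquad\varsigma=\Omega(\ep)/\sigma_i,\qquad\kappa=4c_1^{-2}\Omega(\ep).$$
By (iii), $\tilde w\le w\le\tilde w+2\varsigma$ on $R(s)$, and $w(0,\cdot)\le\tilde w+\varsigma$ on $I$. Moreover $\ep\varsigma|I|\le\kappa s$. If $\kappa\le1/2$, then the chart
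$$\Psi(u,v)=\Bigl(u,\ \ep\int_0^v\tilde w\Bigr)$$
maps $R(s)$ onto a rectangle containing $B(0,s/2)$. It maps $R(s/T)$ into $B(0,2s/T)$.

Let $\phi_0$ equal $1$ on $B(0,2s/T)$ and $0$ off $B(0,s/2)$, and be harmonic in between. Then $|\nabla\phi_0|\le T/s$. Let $\phi=\phi_0\circ\Psi$ on $R(s)$, and $\phi=0$ elsewhere. As $J_\Psi=\ep\tilde w$,
$$\mathcal D(\phi)\le\int|\nabla\phi_0|^2+2\ep\varsigma\cdot2s|I|\cdot(T/s)^2\le\frac{2\pi}{\log(T/4)}+4\kappa T^2.$$
Taking $T$ large and then $\ep$ small proves the claim.

Constants may now depend on $T$ and $\ep$. We show that
\begin{equation}\label{final}
\frac{\diam f_n(B(x,r_k))}{\diam f_n(B(x,r_j))}\lesssim\Bigl(\frac{\rho_k}{\rho_j}\Bigr)^\beta.
\end{equation}
Let $s_0=\ep c_1\rho_j$, and let $N$ be the largest integer with $s_0T^{-N}\ge4\rho_k$. If $N\le0$, then $\rho_k\gtrsim\rho_j$ and \eqref{final} is trivial. Otherwise, average the $N$ functions given by the claim for $s=s_0,s_0T^{-1},\dots,s_0T^{1-N}$. Their gradients have essentially disjoint supports, so the average $\phi$ satisfies $\mathcal D(\phi)\le2\pi/(\beta N\log T)$.

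By (i) and (ii), $\phi=1$ on $R(4\rho_k)\supseteq F(B(x,r_k))$. Also $\phi=0$ on the closure of the complement of $R(s_0)$, which contains the point $(s_0,0)\in F(B(x,3r_j))$. So \eqref{Teich} gives
$$T^{\beta N}\le48\,\frac{\diam f_n(B(x,3r_j))}{\diam f_n(B(x,r_k))}.$$
Since $T^N\simeq\rho_j/\rho_k$ and $f_n$ is quasisymmetric, \eqref{final} follows.

By (iv), $\rho_k/\rho_j\le(\Delta(x,r_k)/\Delta(x,r_j))^\beta$. A subsequence of $(f_n)$ converges to a quasiconformal map $f$, and then for all $x\in E$ and $j<k$,
$$\frac{\diam f(B(x,r_k))}{\diam f(B(x,r_j))}\lesssim\Bigl(\frac{\Delta(x,r_k)}{\Delta(x,r_j)}\Bigr)^{\beta^2}.$$
By quasisymmetry, $e_f\prec d^{\beta^2}$. As $\beta<1$ was arbitrary, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ambient}]
Choose $\beta\in(\alpha,1)$. By Theorem~\ref{contraction}, after replacing $E$ by a quasiconformal image we may assume that $e\prec d^\beta$. Then $e^{\alpha/\beta}\prec d^\alpha$. The metric $d^\alpha$ is admissible, and $\dim_A(E,d^\alpha)=\dim_A(E,d)/\alpha<2$. Apply Theorem~\ref{expansion} to it.
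\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ embeds quasisymmetrically in the plane, then its image $E$ is compact and uniformly perfect, and $d$ transfers to an admissible metric on $E$. So sufficiency follows from Theorem~\ref{ambient}. Conversely, a bi-Lipschitz embedding of $(X,d^\alpha)$ is a quasisymmetric embedding of $X$. By Lemma~\ref{lines}, its image has Assouad dimension less than $2$, and hence $\dim_AX<2\alpha$.
\end{proof}

\section{Examples of planar snowflakes}\label{examples}

Each quasisymmetric uniformization theorem in dimension two combines with Theorem~\ref{main} to give an intrinsic criterion for snowflake embeddability. We record two instances, and then consider the limits of our results.

\subsection{Subsets of metric surfaces}
Bonk and Kleiner \cite{BK} proved that an Ahlfors $2$-regular, linearly locally connected metric $2$-sphere is quasisymmetrically equivalent to the standard sphere. Surfaces of this type need not embed bi-Lipschitzly in any Euclidean space \cite{Laakso}.

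\begin{corollary}
Let $X$ be a compact, uniformly perfect subset of an Ahlfors $2$-regular, linearly locally connected metric $2$-sphere, and let $0<\alpha<1$. Then $(X,d^\alpha)$ admits a bi-Lipschitz embedding in $\R^2$ if and only if $\dim_AX<2\alpha$.
\end{corollary}

\begin{proof}
If $\dim_AX<2\alpha$, then $X$ omits a point of the sphere. Uniformization followed by stereographic projection embeds $X$ quasisymmetrically in the plane. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Loewner carpets}
A space is \emph{$Q$-Loewner} if it is Ahlfors $Q$-regular and supports a $Q$-Poincar\'e inequality. For $1<Q<2$, every compact $Q$-Loewner space that is homeomorphic to a planar set is a carpet and embeds quasisymmetrically in the plane; see \cite{CE}. Taking $\alpha=Q/Q'$ in Theorem~\ref{main} gives the following statement. It was obtained in \cite{CE} for the examples constructed there.

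\begin{corollary}\label{Loewner}
Let $1<Q<Q'<2$, and let $X$ be a compact $Q$-Loewner space that is homeomorphic to a planar set. Then $(X,d^{Q/Q'})$ is bi-Lipschitz equivalent to an Ahlfors $Q'$-regular subset of $\R^2$.
\end{corollary}

Such spaces exist for every $Q\in(1,2)$ \cite{CE}. By Cheeger's differentiation theory \cite{Cheeger}, \cite{DMR}, they admit no bi-Lipschitz embedding in any Euclidean space. Hence Theorems~\ref{main} and \ref{ambient} fail for $\alpha=1$.

\subsection{Antoine's necklace}
The analogue of Theorem~\ref{ambient} in $\R^3$ is false, by an observation of Semmes \cite{Semmes}. Let $E$ be a self-similar Antoine necklace. For $\lambda\in(0,1)$, put $d(x,y)=\lambda^k$, where $k$ is the first generation at which $x$ and $y$ lie in different solid tori. This metric is quasisymmetrically equivalent to the Euclidean one, and its Assouad dimension tends to zero with $\lambda$. However, every image of $E$ under a homeomorphism of $\R^3$ has a complement that is not simply connected, and so has Hausdorff dimension at least one.

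\section{Open problems and questions}\label{questions}

The necklace obstructs ambient maps only, since as an abstract space it embeds in the line. It therefore leaves the following question open.

\begin{question}
Let $N\ge3$ and $0<\alpha<1$. Suppose that a compact, uniformly perfect space $X$ embeds quasisymmetrically in $\R^N$ and has $\dim_AX<N\alpha$. Must $(X,d^\alpha)$ admit a bi-Lipschitz embedding in $\R^N$?
\end{question}

Uniform perfectness gave us the power bounds \eqref{gauge}. Quasiconformal maps of the plane always satisfy such bounds, so some assumption of this kind is needed in Theorem~\ref{ambient}. We have not determined whether it is needed in Theorem~\ref{main}.

\begin{question}
Does Theorem~\ref{main} hold for all metric spaces?
\end{question}

Finally, the compactness argument in Lemma~\ref{stability} gives no explicit constants.

\begin{question}
Fix $X$ as in Theorem~\ref{main}, quasisymmetrically embeddable in the plane and with $\dim_AX<2$. Is the least bi-Lipschitz distortion of an embedding of $(X,d^\alpha)$ in $\R^2$ bounded by a power of $1/(1-\alpha)$ as $\alpha\to1$?
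\end{question}

\end{document}
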